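\documentclass{amsart}
\usepackage{amssymb}
\usepackage{geometry}
\usepackage{times}

\newcommand{\F}{\mathbf{F}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\A}{\mathbf{A}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cE}{\mathcal{E}}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\Sel}{Sel}
\DeclareMathOperator{\Fr}{Fr}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\rk}{rk}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[Quadratic twists with minimal Selmer group]{Quadratic twists with minimal Selmer group over function fields}
\author{Claude}
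\date{Autonomous unpublished manuscript}

\begin{abstract}
\noindent
Given an elliptic curve over a global field and a prime $\ell$, one asks for a quadratic twist whose $\ell$-Selmer group is as small as the root number allows. Over function fields, homological stability produces such twists when the constant field is large compared to $\ell$. We produce infinitely many over every global function field of odd characteristic. Here $\ell\geq 7$ is any prime, different from the characteristic, for which the mod $\ell$ Galois image contains $\SL_2(\F_\ell)$, and the twists may be subjected to any finite set of local conditions that keeps the Tamagawa numbers prime to $\ell$. We also prove non-vanishing modulo $\ell$ of quadratic twists at non-central points.
\end{abstract}

\maketitle

\section{Introduction}

Throughout, $F$ is the function field of a smooth, projective, geometrically connected curve $X$ of genus $g$ over $\F_q$, the characteristic $p$ is odd, and $\ell\geq 7$ is a prime different from $p$. A place $v$ has degree $d_v$, residue field $\kappa_v$ of order $q_v$, decomposition and inertia groups $G_v\supset I_v$, and geometric Frobenius $\Fr_v$. The degree of a finite set of places is the sum of their degrees. A bar denotes base change to $\overline{\F}_q$, and $\Fr$ is the geometric Frobenius of $\F_q$.

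We fix a two-dimensional $\F_\ell$-representation $V$ of $G_F=\Gal(F^{\mathrm{sep}}/F)$ with $\wedge^2V=\F_\ell(1)$, whose image contains $\SL_2(\F_\ell)$. The main example is $V=E[\ell]$ for a non-isotrivial elliptic curve $E/F$. The condition on the image then holds for all but finitely many $\ell$ (Igusa \cite{Igusa}), and for all $\ell\geq17$ if $g=0$ and $p\geq 5$ (Cojocaru and Hall \cite{CH}).

Let $S$ be a finite set of places, and for $v\in S$ let $\delta_v$ be a character of $G_v$ of order at most two. The \emph{family} defined by these data is
$$\cX=\{\,\chi:G_F\to\{\pm1\}\ \mid\ \chi|_{G_v}=\delta_v\ \mbox{ for all }v\in S\,\}.$$
It is infinite, by weak approximation. For a finite $\F_\ell[G_F]$-module $M$ we put
$$\Sel(M)=H^1(X,j_*M)=\{\,x\in H^1(F,M)\ \mid\ x \mbox{ is unramified at every place}\,\},$$
where $j$ is the inclusion of the generic point. These groups are relevant to elliptic curves for the following well-known reason.

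\begin{proposition}\label{selmer}
Let $V=E[\ell]$, and let $S$ contain the places of bad reduction of $E$. The root number $w$ of the twist $E^\chi$, and the property that its Tamagawa numbers are prime to $\ell$, do not depend on $\chi\in\cX$. If this property holds, then $\Sel_\ell(E^\chi)=\Sel(V\otimes\chi)$, and the dimension $r$ of this space satisfies $(-1)^r=w$.
\end{proposition}

\begin{proof}
At $v\notin S$, the Tamagawa number of $E^\chi$ is at most $4$ and the local root number is $\chi_v(-1)$. Moreover $\prod_{v\notin S}\chi_v(-1)=\prod_{v\in S}\delta_v(-1)$. This gives the first assertion. If a Tamagawa number is prime to $\ell$, the local Kummer image lies in the unramified subgroup, and the two have the same order. Finally, $E^\chi(F)[\ell]=0$, so by the Cassels--Tate pairing $r$ has the parity of the $\ell^\infty$-Selmer corank. The latter is given by $w$ (Trihan and Yasuda \cite{TY}).
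\end{proof}

So the smallest dimension one can hope for in such a family is $0$ or $1$, according to $w$. We show that it is always attained (Corollary \ref{curves}). More generally, let $\nu:G_F\to\overline{\F}_\ell^\times$ be a continuous character. We prove that every family contains infinitely many $\chi$ with $\dim\Sel(V\otimes\nu\chi)\leq1$, and even with $\Sel(V\otimes\nu\chi)=0$ if $\nu^2\neq1$ (Theorem \ref{main}). There is no condition on the size of $q$, on the genus, or on the ramification of $V$.

\begin{remark}
Over $\mathbf Q$, the problem goes back to Kolyvagin. Ono and Skinner \cite{OS} studied it for all but finitely many $\ell$ by means of forms of half-integral weight, and Prasanna \cite{Prasanna} studied it for a prescribed $\ell$. The heuristics of Poonen and Rains \cite{PR} predict a positive proportion of minimal twists. Over function fields, Ellenberg and Landesman \cite{EL} confirmed the predicted proportions up to an error that tends to zero as $q$ grows, and Landesman and Levy \cite{LL} computed each moment exactly for $q$ large enough. Their theorems apply to abelian varieties of any dimension with tame $\ell$-torsion, but do not cover a fixed field $F$ and an arbitrary $\ell$. Nor does a first moment of central values decide the question: its main term is a value of the symmetric square $L$-function, which may vanish modulo $\ell$.
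\end{remark}

The proof is by contradiction. If no twist in $\cX$ is minimal, then all central values vanish modulo $\ell$. We deform $V$ over an Artinian ring and look at the leading terms of the deformed values. In Section \ref{series} we show that these leading terms satisfy linear relations which do not depend on the auxiliary ramification of the deformation. In Section \ref{deform} we show that one can make a chosen leading term non-zero while killing any finite number of the others. The two statements are confronted in Section \ref{final}.

\begin{remark}
The double Dirichlet series of Section \ref{series} is an Artinian version of the one studied by Bump, Friedberg and Hoffstein \cite{BFH} and, over function fields, by Fisher and Friedberg \cite{FF}. Its local factor is the invariant function of type $A_3$, cf.\ Chinta and Gunnells \cite{CG}. The auxiliary places are those of Taylor and Wiles \cite{TW}, the stepwise lifting follows Ramakrishna \cite{Ram}, and leading terms are described by Bockstein maps as in Nekov\'a\v r \cite{Nek}.
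\end{remark}

From now on, $k$ is a finite field of characteristic $\ell$ that contains the values of $\nu$, the $p$-th roots of unity and a chosen square root $\sqrt q$, and we extend the scalars of $V$ to $k$. If $\nu^2=1$, we absorb $\nu$ into $\chi$ and assume $\nu=1$. Enlarging $S$ only replaces $\cX$ by a subfamily. We may therefore assume that $S$ is non-empty, that it contains the ramified places of $V$ and $\nu$ and the support of a fixed non-zero differential $\omega$, and, if $\nu\neq1$, that $\nu^2$ is non-trivial on $G_v$ for some $v\in S$. We write $D(\chi)$ for the set of places outside $S$ where $\chi$ ramifies, and
$$\deg\chi=\deg D(\chi),\qquad V_\chi=V\otimes\nu\chi,\qquad V_\chi^*=V\otimes\nu^{-1}\chi,\qquad r(\chi)=\dim_k\Sel(V_\chi).$$
A place $v\notin S$ is called \emph{auxiliary} if $\nu(\Fr_v)=1$ and $\Fr_v$ has eigenvalues $2$ and $1/2$ on $V$.

\section{A double Dirichlet series}\label{series}

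Let $\Lambda$ be a finite local $k$-algebra with maximal ideal $\m$ and residue field $k$. Choose $t$ with $\m^{\ell^t}=0$, so that $\ell^t$ kills the group $1+\m$. In this section we fix:
\begin{enumerate}
\item[(a)] a finite set $Q$ of auxiliary places, all of the same degree $d$, with $q^d\equiv1 \bmod \ell^{t+1}$ and $(\sqrt q)^{d}=1$ in $k$;
\item[(b)] a lift $\rho$ of $V$ to $\Lambda$ with determinant $\Lambda(1)$, unramified outside $S\cup Q$, and a lift $\psi$ of $\nu$ to $\Lambda$, unramified outside $S$;
\item[(c)] a character $\xi:G_F\to k^\times$ of order $p$, unramified outside $S$ and trivial on $G_v$ for $v\in Q$, whose Swan conductor $n_v$ at each $v\in S$ exceeds all slopes of $V$ and $\nu$.
\end{enumerate}
For $v\in Q$ we have $\rho|_{G_v}=\lambda_v\oplus\lambda_v^{-1}$, where $\lambda_v$ is a tame character that reduces to the unramified character $\Fr_v\mapsto2$ (\cite{DDT}, Lemma 2.44).

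We recall some facts on $L$-functions with coefficients in $\Lambda$. Let $M$ be a lisse sheaf of free $\Lambda$-modules on an open set $U\subset X\setminus S$, with geometrically irreducible and geometrically non-trivial reduction. Then $R\Gamma_c(\overline U,M)$ is a free module placed in degree one, whose rank is given by the Grothendieck--Ogg--Shafarevich formula. By the trace formula (\cite{SGA}, Fonctions $L$ mod $\ell^n$),
$$L_U(M,u):=\prod_{v\in U}\det(1-u^{d_v}\Fr_v\mid M)^{-1}=\det(1-u\Fr\mid H^1_c(\overline U,M)).$$
The product formula of Deligne and Laumon was extended to such coefficients by Yasuda (\cite{Y1}, \cite{Y2}). It reads
\begin{equation}\label{product}
\det(-\Fr\mid H^1_c(\overline U,M))=q^{(1-g)\rk M}\prod_{v\notin U}e_v(M).
\end{equation}
Here the unit $e_v(M)$ is the $\varepsilon_0$-constant of $M|_{G_v}$ for the additive character $\Psi_v$ defined by $\omega$. It is multiplicative in direct sums and commutes with change of coefficients. If $v\notin S$, $\varpi$ is a uniformizer, $\mu$ is a tame character and $M_0$ is unramified, then
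$$e_v(\mu)=\sum_{c\in\kappa_v^\times}\mu^{-1}(c/\varpi)\Psi_v(c/\varpi),\qquad e_v(M_0\otimes\mu)=\det(\Fr_v\mid M_0)\,e_v(\mu)^{\rk M_0}.$$
Multiplying out two Gauss sums gives
\begin{equation}\label{gauss}
e_v(\mu)e_v(\mu^{-1})=q_v\,\mu(-1)-\sum_{c\in\kappa_v^\times}\mu(c).
\end{equation}
The last sum is zero if $\mu$ is ramified modulo $\m$. It is also zero if $v\in Q$ and $\mu$ is unramified modulo $\m$, because each value is then taken a multiple of $\ell$ times.

\begin{lemma}\label{fe}
Suppose that at each $v\notin U$, either $M/\m M$ has no inertia invariants, or $v\in Q$ and $M|_{G_v}$ is a sum of tame characters. Then
$$L_U(M,u)=\det(-u\Fr\mid H^1_c(\overline U,M))\cdot L_U(M^\vee(1),1/u).$$
\end{lemma}

\begin{proof}
By Poincar\'e duality, the identity holds with the $L$-function of $Rj_{U*}M^\vee(1)$ on the right. We must show that its Euler factors at $v\notin U$ equal $1$. Without inertia invariants modulo $\m$, the stalk is zero. There remains a tame character $\mu$ at $v\in Q$ that sends a generator of tame inertia to some $c\in1+\m$. Then $R\Gamma(I_v,\mu)$ is the complex $c-1:\Lambda\to\Lambda$. The actions of Frobenius on its two terms differ by the factor $1+c+\dots+c^{q_v-1}$. This equals $1$, since $c^{\ell^t}=1$ and $\ell^{t+1}\mid q_v-1$.
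\end{proof}

Next we introduce the local factor. Let $x_1,x_2,y$ be variables and $N$ a unit. Put $s=x_1+x_2$, $\pi=x_1x_2$ and
$$f=\frac{(1+\pi y)(1+N\pi y^2)-sy(1+N\pi y)}{(1-x_1)(1-x_2)(1-y)\,\Delta},\qquad \Delta=(1-Nx_1^2y^2)(1-Nx_2^2y^2)(1-N^2\pi^2y^2).$$
Write $x=(x_1,x_2)$. Let $H^{\pm1}$ be the part of $f(\pm x,y)$ that is even in $y$, and $H^0$ the part of $f$ that is odd in $y$. Define $K^{\pm1}$ and $K^0$ in the same way, with the roles of $x$ and $y$ exchanged. Then
\begin{align*}
H^{\pm1}&=\frac{1+\big((1+N)\pi\mp s(1+N\pi)\big)y^2+N\pi^2y^4}{(1\mp s+\pi)(1-y^2)\Delta}, &
H^0&=\frac{y(1+N\pi y^2)}{(1-y^2)\Delta},\\
K^{\pm1}&=\frac{(1\pm\pi y)(1+N\pi y^2)(1+\pi)\mp s^2y(1\pm N\pi y)}{(1\mp y)(1-x_1^2)(1-x_2^2)\Delta}, &
K^0&=\frac{s(1-N\pi^2y^2)}{(1-x_1^2)(1-x_2^2)\Delta}.
\end{align*}
From these formulas one reads off that
\begin{align}
(1\mp s+\pi)H^{\pm1}\mbox{ and }H^0/y&\mbox{ are invariant under }(x_i,y)\mapsto(1/(Nx_i),\,N\pi y),\label{inva}\\
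(1\mp y)K^{\pm1}\mbox{ and }K^0/s&\mbox{ are invariant under }(x_i,y)\mapsto(\sqrt N\,x_iy,\,1/(Ny)).\label{invb}
\end{align}

Let $R$ be either $S$ or $S\cup Q$, and put
$$m_R=2g-2+\deg R+\sum_{v\in S}n_vd_v.$$
We consider characters $a=a_0\,u^{\deg}$ and $b=b_0\,T^{\deg}$, where $u,T$ are variables and $a_0,b_0:G_F\to\Lambda^\times$ are unramified outside $R$, with reductions unramified outside $S$. Thus $a(v)=a_0(\Fr_v)u^{d_v}$ for $v\notin R$. We call such a character \emph{wild} if its reduction has Swan conductor $n_v$ at every $v\in S$. For $v\notin R$, we obtain $H_v$ and $K_v$ from $H$ and $K$ by substituting
$$N=q_v,\qquad y=b(v)/(\sqrt q)^{d_v},\qquad x_i=a(v)\,\alpha_i.$$
Here $\alpha_1,\alpha_2$ are the eigenvalues of $\rho(\Fr_v)$ if $v\notin Q$ (only their symmetric functions occur), and \emph{are $2$ and $1/2$ if $v\in Q$}. So for $R=S$ we use the Euler factors of $V$ at $Q$, although $\rho$ ramifies there.

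Identify quadratic characters with square classes, and let $\chi(v)=1,-1,0$ if $\chi$ is split, inert, ramified at $v$. For a $\Lambda$-valued function $\varphi$ on $\prod_{v\in R}F_v^\times/F_v^{\times2}$ define
$$Z^R_\varphi(a,b)=\sum_{\chi\in F^\times/F^{\times2}}\varphi(\chi)\prod_{v\notin R}H_v^{\chi(v)}\ \in\ \Lambda[\![u,T]\!].$$

\begin{lemma}\label{weyl}
\textup{(i)} If $b$ is wild, then $Z^R_\varphi(a,b)=T^{m_R}Z^R_{\beta\varphi}(ab,b^{-1})$, as power series in $u$. Here $\beta=\bigotimes_{v\in R}\beta_v$, and $\beta_v$ is an invertible $\Lambda$-linear operator. It depends only on $b_0|_{G_v}$, and modulo $\m$ only on the reduction of $b_0|_{G_v}$.

\textup{(ii)} If $a$ is wild, then $Z^R_\varphi(a,b)=u^{2m_R}Z^R_{\alpha\varphi}(a^{-1},a^2b)$, as power series in $T$, for an invertible $\Lambda$-linear operator $\alpha$.
\end{lemma}

\begin{proof}
For a given $\chi$, write $D=D(\chi)\setminus R$.

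(i) The group $F_v^\times/F_v^{\times2}$ has order four and is self-dual under the Hilbert symbol. Give each point mass $1/2$. Since $H^0$ is even in $x$, the Fourier transform of $\chi\mapsto H^{\chi(v)}$ is $\chi\mapsto K^{\chi(v)}$. By class field theory, $F^\times/F^{\times2}$ is its own annihilator in the group $\A^\times/\A^{\times2}$ of ideles modulo squares. We may apply Poisson summation modulo any power of $(u,T)$, and get
$$Z^R_\varphi(a,b)=\sum_\chi\widehat\varphi(\chi)\prod_{v\notin R}K_v^{\chi(v)}.$$
By (\ref{invb}), the product equals $L(b\chi)\prod_{v\in D}s_v$ times a series that is invariant under $(a,b)\mapsto(ab,b^{-1})$. Here $L(b\chi)=L_U(b_0\chi(\frac12),T)$ with $U=X\setminus(R\cup D)$, the half twist being defined by $\sqrt q$. Apply Lemma \ref{fe} and (\ref{product}). A place $v\in D$ contributes $b(v)\,e_v(\chi(\frac12))$. A quadratic character has global root number $1$, so $q^{1-g}\prod_{v\in D}e_v(\chi(\frac12))$ is the inverse of the product of its local $\varepsilon$-factors at $R$. Therefore
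$$L(b\chi)=T^{m_R}\prod_{v\in R}c_v(\chi_v)\prod_{v\in D}b(v)\cdot L(b^{-1}\chi),$$
where the unit $c_v(\chi_v)$ is $e_v(b_0\chi(\frac12))$ divided by the $\varepsilon$-factor of $\chi_v(\frac12)$. The substitution multiplies $s_v$ by $b(v)$. So we may take for $\beta_v$ the Fourier conjugate of multiplication by $c_v$.

(ii) By (\ref{inva}), $\prod_{v\notin R}H_v^{\chi(v)}$ equals $L_\chi(a)\prod_{v\in D}y_v$ times a series that is invariant under $(a,b)\mapsto(a^{-1},a^2b)$. Here, with $U=X\setminus(S\cup Q\cup D)$,
\begin{equation}\label{row}
L_\chi(a)=L_U(\rho\otimes a_0\chi,u)\prod_{v\in Q\setminus(R\cup D)}\big(1-\chi(v)s_v+\pi_v\big)^{-1}.
\end{equation}
Apply Lemma \ref{fe} and (\ref{product}) again. By (\ref{gauss}), each $v\in(Q\cup D)\setminus R$ contributes $a(v)^2\chi_v(-1)$. Indeed, for $v\notin Q$ we use $\det\rho(\Fr_v)=q_v^{-1}$ and $\mu=\chi_v$. For $v\in Q$ we use $\mu=\lambda_v\chi_v$, together with $\lambda_v(-1)=1$ and $q_v=1$ in $k$. For $v\in Q\setminus(R\cup D)$, the factor $a(v)^2$ cancels, because $a\mapsto a^{-1}$ divides $1-\chi(v)s_v+\pi_v$ by $a(v)^2$. The signs multiply to $\prod_{v\in R}\chi_v(-1)$. Hence
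$$L_\chi(a)=c(\chi)\,u^{2m_R}\prod_{v\in D}a(v)^2\cdot L_\chi(a^{-1}),$$
with a unit $c(\chi)$ that depends only on $(\chi_v)_{v\in R}$. The substitution multiplies $y_v$ by $a(v)^2$, so $\alpha$ is multiplication by $c$.
\end{proof}

Put $\cE(a)=\prod_{v\in Q\setminus R}(1-4a(v)^2)(1-a(v)^2/4)$. This polynomial in $u$ has unit leading coefficient, and differs from $\cE(a^{-1})$ by a unit times a power of $u$.

\begin{lemma}\label{poly}
If $a_0=\psi$ and $b$ is wild, then $\cE(a)\cE(ab)Z^R_\varphi(a,b)$ is a polynomial in $u,T$, of degree at most $4m_R+\deg\cE$ in $T$. Likewise, $\cE(a)\cE(ab)Z^R_\varphi(ab,b^{-1})$ is a polynomial in $uT$ and $1/T$.
\end{lemma}

\begin{proof}
Consider the four pairs
\begin{equation}\label{orbit}
(a,b)\ \stackrel{\mathrm{(i)}}{\longleftrightarrow}\ (ab,b^{-1})\ \stackrel{\mathrm{(ii)}}{\longleftrightarrow}\ (a^{-1}b^{-1},a^2b)\ \stackrel{\mathrm{(i)}}{\longleftrightarrow}\ (a,a^{-2}b^{-1}).
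\end{equation}
Since $b$, $ab$ and $a^2b$ are wild, Lemma \ref{weyl} applies as indicated. For each pair $(a',b')$, expand $\cE(a')\cE(a'b')Z^R_\varphi(a',b')$ in its own two variables. Call \emph{support} of the pair the set of exponents $(i,n)$ that occur for some $\varphi$. We write $C$ for various constants.

The polynomial $L_U$ in (\ref{row}) has degree at most $2\deg D+C$. In the series $(1\mp s+\pi)H^{\pm1}$ and $H^0/y$, the degree of each monomial in $x$ is at most twice its degree in $y$. So all four supports satisfy $i\leq2n+C$. Equation (i) matches $(i,n)$ with $(i,i-n+m_R)$, so all four supports also satisfy $i\geq2n-C$. Equation (ii) matches $(i,n)$ with $(2n-i+C,n)$, so the last inequality bounds $i$ on the two middle supports. These are therefore finite, and by (i), so are the outer ones.

Composing the three equations gives
$$Z^R_\varphi(a,b)=T^{m_R}(uT)^{2m_R}(u^2T)^{m_R}Z^R_{\varphi'}(a,a^{-2}b^{-1})$$
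for some $\varphi'$. The last factor is regular at $T=\infty$, which gives the bound on the degree.
\end{proof}

Now let $A(u)\in1+u\Lambda[u]$ be a polynomial that divides $L_U(\rho\otimes\psi\chi,u)$ for all $\chi\in\cX$, where $U=X\setminus(S\cup Q\cup D(\chi))$. Let $\cL(\chi)\in\Lambda$ be the value of the quotient at $u=1$. The point of the next proposition is that its bound does not involve $Q$.

\begin{proposition}\label{relation}
Assume that some character $\eta:G_F\to1+\m$, unramified outside $Q$, agrees with $\lambda_v$ on $I_v$ for all $v\in Q$. Assume also that all $\cL(\chi)$, $\chi\in\cX$, lie in an ideal $I$ with $\m I=0$. Let $\chi_0\in\cX$ satisfy $\cL(\chi_0)\neq0$, and suppose that $\cL(\chi)=0$ for all other $\chi\in\cX$ with $\deg\chi\leq\deg\chi_0$. Then $\deg\chi_0\leq4m_S$.
\end{proposition}

\begin{proof}
Let $a_0=\psi$ and $b_0=\xi$, and let $\varphi$ be the characteristic function of $(\delta_v)_{v\in S}$. The factors $1\mp s_v+\pi_v$ at $v\in Q$ are units at $u=1$. So by (\ref{row}) we may form
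$$Y(T)=\frac{Z^S_\varphi(a,b)}{A(u)}\bigg|_{u=1}=\sum_{\chi\in\cX}\cL(\chi)\,T^{\deg\chi}\,w_\chi(T)\in I[\![T]\!],\qquad w_\chi\in k[\![T]\!]^\times.$$
The coefficient of $T^{\deg\chi_0}$ is non-zero. By Lemma \ref{poly},
\begin{equation}\label{first}
\big((1-4T^{2d})(1-T^{2d}/4)\big)^{|Q|}\,Y(T)\mbox{ is a polynomial of degree at most }4m_S+4d|Q|.
\end{equation}
It is therefore enough to show that $Y$ is a polynomial.

Let $\gamma$ run through $\prod_{v\in Q}F_v^\times/F_v^{\times2}$, with characteristic function $1_\gamma$. For $i\in\{0,1,-1\}$, let $\beta_S^{(i)}\otimes\beta_Q^{(i)}$ be the operator of Lemma \ref{weyl}(i) for $R=S\cup Q$ and the wild character $b\eta^i$. Put
$$Y_\gamma^{(i)}=A(u)^{-1}Z^{S\cup Q}_{\varphi\otimes1_\gamma}(a,b\eta^i),\qquad
W_\gamma^{(i)}=A(u)^{-1}Z^{S\cup Q}_{\beta_S^{(i)}\varphi\otimes1_\gamma}(ab\eta^i,b^{-1}\eta^{-i}).$$
By Lemma \ref{poly}, $Y^{(i)}_\gamma$ is a polynomial. At $u=1$, each of its coefficients is a combination of values $\cL(\chi)$, with multipliers that are independent of $i$ modulo $\m$. As $\m I=0$, the polynomial $Y_\gamma^{(i)}(1,T)\in I[T]$ is independent of $i$. Up to a fixed power of $T$, the vectors $(Y_\gamma^{(i)})_\gamma$ and $(W_\gamma^{(i)})_\gamma$ are related by the matrix of $\beta_Q^{(i)}$, which is invertible and independent of $i$ modulo $\m$. Hence $W_\gamma^{(i)}$ is a Laurent polynomial, and
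$$W_\gamma(T):=W_\gamma^{(i)}(1,T)\in I[T^{\pm1}]\quad\mbox{is independent of }i.$$

Take $i=-1$, and let $\chi$ have components $\gamma$ at $Q$. At each $v\in Q$ with $\gamma(v)\neq0$, the representation $\rho\otimes\psi\xi\eta^{-1}\chi$ has the unramified summand $\lambda_v\psi\xi\eta^{-1}\gamma_v$. Extend its sheaf from $U$ to $X$ by these lines at such $v$, and by zero elsewhere. The extension still has cohomology only in degree one, so its $L$-function is a polynomial. Thus $L_U(\rho\otimes\psi\xi\eta^{-1}\chi,u)$ is divisible by a polynomial $\Pi(u)$ that depends only on $\gamma$, has unit constant and leading coefficients, and satisfies
$$\Pi(u)\equiv\prod_{v\in Q}(1-2\gamma(v)u^d)\bmod\m.$$
By (\ref{row}), $\Pi(uT)$ divides $A(u)W_\gamma^{(-1)}$. The ring $\Lambda[u^{\pm1},T^{\pm1}]/(\Pi(uT))$ is free over $\Lambda[u^{\pm1}]$, where $A(u)$ is not a zero divisor. So $\Pi(uT)$ divides $W_\gamma^{(-1)}$. Put $u=1$. Long division by $\Pi(T)$ keeps the coefficients in $I$, so $W_\gamma$ is divisible by $\prod_v(1-2\gamma(v)T^d)$ in the free $k[T^{\pm1}]$-module $I[T^{\pm1}]$.

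In the same way, $i=1$ shows that $W_\gamma$ is divisible by $\prod_v(1-\gamma(v)T^d/2)$. The two products are coprime, as $\ell\geq7$. Hence
\begin{equation}\label{zeros}
\prod_{v\in Q}(1-2\gamma(v)T^d)(1-\gamma(v)T^d/2)\quad\mbox{divides}\quad W_\gamma(T).
\end{equation}

Finally, apply Lemma \ref{weyl}(i) with $R=S$, and sort the terms of $Z^S_{\beta\varphi}(ab,b^{-1})$ by their components at $Q$. This is an identity of rational functions, and at $u=1$ it becomes
$$Y(T)=T^{m_S}\sum_\gamma W_\gamma(T)\prod_{v\in Q}H^{\gamma(v)}(2T^d,\,T^d/2,\,T^{-d})\qquad(N=1).$$
The denominators $1\mp s+\pi$ are cancelled by (\ref{zeros}), and $(1-y^2)\Delta=-\frac94(1-T^{-2d})(1-T^{2d})$. So $(1-T^{2d})^{2|Q|}Y$ is a Laurent polynomial. This multiplier is coprime to the one in (\ref{first}), so $Y$ is a polynomial.
\end{proof}

\section{Deformations of Selmer classes}\label{deform}

Let $\rho$ and $\psi$ be lifts of $V$ and $\nu$ to $\Lambda$, with $\det\rho=\Lambda(1)$. Suppose that they are \emph{constant} at each $v\in S$, that is, isomorphic on $G_v$ to $V\otimes_k\Lambda$ and $\nu$. Suppose also that outside $S$ they ramify only in a finite set of auxiliary places. Let $\cF_\chi$ be the subsheaf of $j_*(\rho\otimes\psi\chi)$ obtained by replacing the stalks at this finite set by zero. Its stalks are free. Hence $H_\chi=H^1(\overline X,\cF_\chi)$ is free, is the only non-zero geometric cohomology group, and commutes with change of coefficients. The complex $1-\Fr:H_\chi\to H_\chi$, placed in degrees one and two, computes $R\Gamma(X,\cF_\chi)$.

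At an auxiliary place, $\Fr_v$ has no eigenvalue $1$ on $V_\chi^{I_v}$. So modulo $\m$ this complex computes $R\Gamma(X,j_*V_\chi)$. Its kernel is then $\Sel(V_\chi)$, and its cokernel is dual to $\Sel(V_\chi^*)$ (\cite{SGA}, Dualit\'e). In suitable bases of source and target, $1-\Fr$ is thus the direct sum of an identity matrix and a square matrix $M_\chi$ of size $r(\chi)$ with entries in $\m$. In particular,
\begin{equation}\label{order}
\det(1-\Fr\mid H_\chi)=\mbox{unit}\cdot\det M_\chi\in\m^{r(\chi)}.
\end{equation}
If $M_\chi\equiv0\bmod\m^i$, we call $M_\chi\bmod\m^{i+1}$ its \emph{$i$-th term}. It is the connecting map that obstructs lifting Selmer classes modulo $\m^{i+1}$. We view it as a bilinear form on $\Sel(V_\chi)\times\Sel(V_\chi^*)$ with values in $\m^i/\m^{i+1}$.

We want to prescribe these forms for all $\chi$ in a finite set $\Sigma\subset\cX$. Let $S'\supset S$ be a finite set that contains $D(\chi)$ for all $\chi\in\Sigma$, and put $G=\pi_1(X\setminus S')$. Let $F_0/F$ be a finite solvable Galois extension, unramified outside $S'$, over which $\F_\ell(1)$, $\nu$ and all $\chi\in\Sigma$ become trivial. Put $L=F_0(V)$, with corresponding subgroup $G_L\subset G$. Since $\SL_2(\F_\ell)$ is perfect, $\Gal(L/F_0)=\SL_2(\F_\ell)$. Choose $\sigma\in G$ that fixes $F_0$ and has eigenvalues $2,1/2$ on $V$. A \emph{$\sigma$-place} is a place outside $S'$ whose Frobenius is conjugate to $\sigma$ in $\Gal(L/F)$. Such a place is auxiliary and splits completely in $F_0$.

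For a finite set $Q$ of $\sigma$-places and a finite $k[G]$-module $M$, let $H^i(G,Q;M)$ be the cohomology on $X\setminus S'$ of the sheaf $M$ with its stalks at $Q$ replaced by zero. This is the cohomology of $G$ relative to the groups $\pi_1(\kappa_v)$, $v\in Q$. By Verdier duality,
\begin{equation}\label{dual}
H^2(G,Q;M)\mbox{ is dual to }H^1(X\setminus Q,\ j'_!M^\vee(1)),
\end{equation}
where $j'_!$ is extension by zero at $S'$. An element of the group on the right gives a Galois cohomology class that is unramified outside $S'\cup Q$ and trivial on $G_v$ for all $v\in S'$.

Put $W=\Sym^2V$, so that $W^\vee(1)$ is the module $\Ad$ of traceless endomorphisms of $V$. Selmer classes lift uniquely to relative classes, because $V_\chi$ and $V_\chi^*$ have no cohomology over $\kappa_v$ for $v\in Q$. The product $V_\chi\otimes V_\chi^*\to W$ therefore gives a cup product
$$C_\chi\longrightarrow H^2(G,Q;W),\qquad C_\chi:=\begin{cases}\wedge^2\Sel(V_\chi)&\mbox{if }\nu=1,\\ \Sel(V_\chi)\otimes\Sel(V_\chi^*)&\mbox{if }\nu\neq1.\end{cases}$$

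\begin{lemma}\label{places}
There is a finite set $Q$ of $\sigma$-places, all of the same degree, for which the maps
$$\textup{(a)}\ \ H^1(G,W)\to\bigoplus_{v\in Q}H^1(\kappa_v,W)\qquad\mbox{and}\qquad\textup{(b)}\ \ \bigoplus_{\chi\in\Sigma}C_\chi\to H^2(G,Q;W)$$
are injective.
\end{lemma}

\begin{proof}
Both sources are finite, and the kernels shrink as $Q$ grows. Let $G_L^0$ be the subgroup of $G_L$ that fixes $\overline\F_q$. For each non-zero element of a source, we find $\tau\in G_L^0$ and a finite quotient of $G$ such that the element has non-zero image as soon as $Q$ contains places with Frobenius $\sigma$ and $\sigma\tau$ in that quotient. All the elements $\sigma\tau$ act alike on $\overline\F_q$, so Chebotarev's theorem supplies such places in one common degree. Note that $W/(\sigma-1)W$ is a line, spanned by the product of the two eigenvectors of $\sigma$.

(a) For $\ell\geq7$ we have $H^i(\SL_2(\F_\ell),W)=0$ for $i=0,1$ (\cite{DDT}, Lemma 2.48), so $H^1(\Gal(L/F),W)=0$. A non-trivial cocycle $c$ thus restricts to a non-zero equivariant homomorphism $G_L\to W$. Since $W$ is irreducible and $G$ acts trivially on $G_L/G_L^0$, the set $c(G_L^0)$ spans $W$. Choose $\tau\in G_L^0$ with $c(\tau)\notin(\sigma-1)W$. Then $c(\sigma)$ and $c(\sigma\tau)=c(\sigma)+\sigma c(\tau)$ do not both lie in $(\sigma-1)W$.

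(b) List the modules $V_\chi$ for $\chi\in\Sigma$, together with the $V_\chi^*$ if $\nu\neq1$. They are absolutely irreducible and pairwise non-isomorphic; here we use that $\nu^2$ is non-trivial at a place of $S$. The central element $-1\in\Gal(L/F_0)$ of $\Gal(L/F)$ acts on each of them by $-1$, so restriction to $G_L$ is injective on their first cohomology. Let $x_1,\dots,x_n$ be cocycles that represent bases of all their Selmer groups. Then
\begin{equation}\label{span}
\mbox{the vectors }(x_1(h),\dots,x_n(h)),\ h\in G_L,\mbox{ span }V^n\mbox{ over }k.
\end{equation}
Indeed, the span is a submodule of a semisimple module. If it were proper, Schur's lemma would give a non-zero Selmer class that vanishes on $G_L$.

A non-zero element of $\bigoplus C_\chi$ gives a cocycle $z=\sum_{i<i'}z_{ii'}\,x_i\cup x_{i'}$, with coefficients that are not all zero. If $z$ is not a coboundary on $G$, there is nothing to prove. Otherwise write $z=d\phi$. For $h,h'\in G_L$, all $x_i$ vanish on the commutator $\tau=h^{-1}h'^{-1}hh'\in G_L^0$. Expanding both sides of $\phi(hh')=\phi(h'h\tau)$ gives
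$$\phi(\tau)=z(h',h)-z(h,h')=\sum_{i<i'}z_{ii'}\big(x_i(h')x_{i'}(h)-x_i(h)x_{i'}(h')\big).$$
The right side is a bilinear expression in two vectors of $V^n$, which is non-zero modulo $(\sigma-1)W$. By (\ref{span}) we can choose $h,h'$ with $\phi(\tau)\notin(\sigma-1)W$.

Take a finite quotient of $G$ through which $\Gal(L/F)$, $\phi$, the $x_i$ and all cocycles $G\to W$ factor. The relative cup product is represented by $z$ together with the local cochains
$$t_v=\sum z_{ii'}\,a_{i,v}\cup x_{i'},\qquad a_{i,v}=(\Fr_v-1)^{-1}x_i(\Fr_v).$$
If it vanishes, there is a cochain $\phi'$ with $d\phi'=z$ and $\phi'(\Fr_v)\equiv t_v(\Fr_v)$ modulo $(\Fr_v-1)W$ for all $v\in Q$. Now $t_v(\Fr_v)$ is the same for $\Fr_v=\sigma$ and for $\Fr_v=\sigma\tau$. On the other hand, the cocycle $\phi'-\phi$ vanishes on $\tau$, so
$$\phi'(\sigma\tau)-\phi'(\sigma)=\sigma\phi'(\tau)=\sigma\phi(\tau)\notin(\sigma-1)W.$$
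So the relative cup product does not vanish.
\end{proof}

\begin{proposition}\label{lift}
Let $2\leq n\leq\ell^t$, and let $Q$ be as in Lemma \ref{places}, with $q_v\equiv1\bmod\ell^t$ for $v\in Q$. Let $\chi_0\in\Sigma$, and let $B$ be a linear form on $C_{\chi_0}$. There is a lift $\rho$ of $V$ to $k[\epsilon]/(\epsilon^n)$ with cyclotomic determinant, constant at $S'$ and unramified outside $S\cup Q$, such that for $\psi=\nu$ we have
$$M_{\chi_0}\equiv\epsilon B\bmod\epsilon^2\qquad\mbox{and}\qquad M_\chi=0\ \mbox{ for all other }\chi\in\Sigma.$$
\end{proposition}

\begin{proof}
Put $G'=\pi_1(X\setminus(S'\cup Q))$. By Lemma \ref{places}(a), no non-zero class in $H^1(G',W)$ is trivial at all places of $Q$. By Poitou--Tate duality, $H^2(G',\Ad)$ therefore injects into $\bigoplus_{v\in S'\cup Q}H^2(G_v,\Ad)$, and $H^1(G',\Ad)$ surjects onto $\bigoplus_{v\in S'}H^1(G_v,\Ad)$.

Suppose that $\rho$ has been constructed modulo $\epsilon^i$, where $1\leq i<n$. It lifts locally modulo $\epsilon^{i+1}$. At $S'$ we take the constant lift. At $Q$ we lift the tame character $\lambda_v$, which is possible since $\ell^t\mid q_v-1$. So it lifts globally, and the lift can be made constant at $S'$. By induction, the $i$-th term of $M_\chi$ is defined for all $\chi\in\Sigma$ if $i=1$, and for $\chi\neq\chi_0$ if $i>1$.

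This term is a linear form on $C_\chi$. Indeed, if $\nu=1$, the determinant pairing on $\rho$ gives a symmetric $\Fr$-invariant form on $H_\chi$. Lift a Selmer class $x$ to $\tilde x\in H_\chi$ with $\Fr\tilde x=\tilde x+\epsilon^ix'$. Invariance gives $2\epsilon^i\langle x',x\rangle=0$, so the $i$-th term is alternating.

For $c\in H^1(X\setminus Q,j'_!\Ad)$, we may replace the lift by $(1+\epsilon^ic)\rho$, which is still constant at $S'$. This twists $\cF_\chi$ by the torsor $c$, and so changes the connecting map by the cup product with $c$. The value of the $i$-th term on $(x,y)$ thus changes by $\pm\epsilon^i\langle c,x\cup y\rangle$, for the pairing (\ref{dual}). By Lemma \ref{places}(b), every linear form on $\bigoplus C_\chi$ arises from some $c$. Hence the $i$-th terms can be given the required values.
\end{proof}

An alternating form on a space of odd dimension is degenerate. For this case we need one more direction of deformation, and we need it to have little ramification.

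\begin{lemma}\label{odd}
Let $\nu=1$, $\chi_0\in\cX$ and $0\neq x\in\Sel(V_{\chi_0})$. There are a set $P$ of auxiliary places, disjoint from $D(\chi_0)$, and a character $\psi:G_F\to1+k\theta\subset k[\theta]/(\theta^2)$, trivial at $S$ and unramified outside $P$, with the following property. For constant $\rho$, we have $M_{\chi_0}=\theta B'$ with $B'(x,x)\neq0$. One can achieve $\deg P=o(\deg\chi_0)$ as $\deg\chi_0\to\infty$.
\end{lemma}

\begin{proof}
Take $\Sigma=\{\chi_0\}$ and $S'=S\cup D(\chi_0)$, and let $F_0$ be the field cut out by $\F_\ell(1)$ and $\chi_0$. Repeat the proof of Lemma \ref{places}(b) for $z=x\cup x$, now formed with the determinant pairing to $k(1)$. Here $\sigma$ acts trivially on $k(1)$, and $\phi(\tau)=-2\,x(h)\wedge x(h')$ is non-zero for suitable $h,h'$. We obtain a set $P$ of at most two $\sigma$-places with $x\cup x\neq0$ in $H^2(G,P;k(1))$. By (\ref{dual}) there is $c\in H^1(X\setminus P,j'_!k)$ with $\langle c,x\cup x\rangle\neq0$. As in the previous proof, $\psi=1+\theta c$ has the required property.

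It remains to bound $\deg P$. The pair $(x,\phi)$ defines a homomorphism from $G$ to a group of block triangular $4\times4$ matrices over $k$. All cocycles $G\to k(1)$ factor through an elementary abelian $\ell$-extension of $F_0$ of degree $\ell^{O(|S'|)}$. So $P$ is defined by Frobenius conditions in an extension $L'/F$ of degree $\ell^{O(|S'|)}$, whose Galois group has bounded exponent. As $L'$ is tame over the fixed field $F(V)$, its genus is $O([L':F]\deg S')$. By the effective Chebotarev theorem (\cite{FJ}, Proposition 6.4.8), every Frobenius class contains two places outside $S'$ of degree $O(|S'|+\log\deg S')$. This is $o(\deg S')$, because there are only finitely many places of each degree.
\end{proof}

\section{Twists with minimal Selmer group}\label{final}

\begin{theorem}\label{main}
Let $F$ be a global function field of odd characteristic $p$, and let $\ell\geq7$ be a prime different from $p$. Let $V$ be a two-dimensional $\F_\ell$-representation of $G_F$ with cyclotomic determinant, whose image contains $\SL_2(\F_\ell)$, and let $\nu:G_F\to\overline\F_\ell^\times$ be a continuous character. Then every family $\cX$ contains infinitely many $\chi$ with
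$$\dim\Sel(V\otimes\nu\chi)\leq1\ \mbox{ if }\nu^2=1,\qquad\Sel(V\otimes\nu\chi)=0\ \mbox{ if }\nu^2\neq1.$$
\end{theorem}

\begin{proof}
Further local conditions exclude any given finite set of characters, so it suffices to find one $\chi$ in each family. We keep the conventions of the introduction. Suppose that there is no such $\chi$. Then all $\chi\in\cX$ have $r(\chi)\geq2$ if $\nu=1$, and $r(\chi)\geq1$ if $\nu\neq1$. We set up the data of Section \ref{series} in four steps.

\emph{The twist $\chi_0$.} For $v\in S$ fix integers $n_v$, prime to $p$ and larger than the slopes of $V$ and $\nu$, with $\sum(n_v-1)d_v>2g-2$. This fixes $m_S$. Among the characters in $\cX$ of degree greater than some large bound, let $\chi_0$ be one for which $r=r(\chi_0)$ is minimal. We speak of the \emph{odd case} if $\nu=1$ and $r$ is odd. In the odd case, choose $0\neq x\in\Sel(V_{\chi_0})$ and take $P$ and $\psi$ from Lemma \ref{odd}. Otherwise let $P=\emptyset$ and $\psi=\nu$. Put $n_v=1$ for $v\in P$, and $S_1=S\cup P$. If the bound was large enough, then
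\begin{equation}\label{large}
\deg\chi_0>4m_S+8\deg P=4\Big(2g-2+\deg S_1+\sum_{v\in S_1}n_vd_v\Big).
\end{equation}
Let $\cX_1$ be the family of characters that agree with $\chi_0$ at $S_1$, and let $\Sigma$ be the finite set of its members of degree at most $\deg\chi_0$. All $\chi\in\cX_1\setminus\Sigma$ have $r(\chi)\geq r$.

\emph{The ring and the character $\xi$.} Put
$$\Lambda=k[\epsilon,\theta]/\big((\theta^2)+(\epsilon,\theta)^{r+1}\big),\qquad I=\m^r,$$
so that $\m I=0$, and choose $t$ with $\ell^t>r$. By Riemann--Roch, some function has a pole of order exactly $n_v$ at each $v\in S_1$, and no other poles. Let $\xi$ be an associated Artin--Schreier character.

\emph{The set $Q$ and the lift $\rho$.} Let $S'$ be the union of $S_1$ and the sets $D(\chi)$, $\chi\in\Sigma$. Let $F_0$ be generated by the fields cut out by $\nu$, $\xi$, $(\sqrt q)^{\deg}$ and the members of $\Sigma$, by the $\ell^{t+1}$-th roots of unity, and by the $\ell^t$-th roots of all elements of $F^\times$ whose divisor is divisible by $\ell^t$. This is a finite solvable Galois extension, unramified outside $S'$. Take $Q$ from Lemma \ref{places}. Choose a linear form $B$ on $C_{\chi_0}$ which, as a bilinear form, has radical $kx$ in the odd case and is non-degenerate otherwise. Take $\rho$ from Proposition \ref{lift} with $n=r+1$, and extend the scalars of $\rho$ and $\psi$ to $\Lambda$. As $Q$ splits completely in $F_0$, conditions (a)--(c) of Section \ref{series} hold with $S_1$ in place of $S$.

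\emph{The character $\eta$.} Let $J$ be the ray class group of $F$ of modulus $\sum_{v\in Q}v$. We claim that
$$\prod_{v\in Q}\kappa_v^\times\otimes\Z/\ell^t\longrightarrow J\otimes\Z/\ell^t$$
is injective. An element of the kernel agrees at $Q$, up to $\ell^t$-th powers, with an element of $F^\times$ whose divisor is divisible by $\ell^t$. The latter is an $\ell^t$-th power at every $v\in Q$, since $v$ splits in $F_0$. This proves the claim. The source is a free $\Z/\ell^t$-module, hence a direct summand of the target. So $\prod_v\lambda_v|_{I_v}$ extends to a character $\eta:J\to1+\m$, as Proposition \ref{relation} requires.

We now compute the values $\cL(\chi)$. The polynomial $A(u)=\prod_{v\in S}\det(1-u^{d_v}\Fr_v\mid V_\chi^{I_v})$ is the same for all $\chi\in\cX_1$. Form $\cF_\chi$ with zero stalks at $P\cup Q$. For $U=X\setminus(S_1\cup Q\cup D(\chi))$, the trace formula gives
$$L_U(\rho\otimes\psi\chi,u)=A(u)\det(1-u\Fr\mid H_\chi).$$
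By (\ref{order}), $\cL(\chi)$ is a unit times $\det M_\chi$. There are three kinds of $\chi\in\cX_1$.

(a) If $\chi\notin\Sigma$, then $\cL(\chi)\in\m^{r(\chi)}\subset I$.

(b) If $\chi\in\Sigma$ and $\chi\neq\chi_0$, then $\cL(\chi)=0$. Indeed, outside the odd case $M_\chi$ is a zero matrix of positive size. In the odd case its entries are multiples of $\theta$ and its size is at least two.

(c) Outside the odd case, $\det M_{\chi_0}=\epsilon^r\det B$. In the odd case $M_{\chi_0}\equiv\epsilon B+\theta B'\bmod\m^2$, so $\det M_{\chi_0}$ is a unit times $\epsilon^{r-1}\theta\,B'(x,x)$. In both cases $\cL(\chi_0)$ is a non-zero element of $I$.

Proposition \ref{relation} thus applies to $S_1$ and $\cX_1$, and its conclusion contradicts (\ref{large}).
\end{proof}

\begin{corollary}\label{curves}
Let $E/F$ be an elliptic curve such that the image of $G_F$ on $E[\ell]$ contains $\SL_2(\F_\ell)$.

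\textup{(i)} Let $S$ contain the places of bad reduction, and let $\cX$ be a family whose twists have Tamagawa numbers prime to $\ell$ and root number $w$. Then $\dim\Sel_\ell(E^\chi)=(1-w)/2$ for infinitely many $\chi\in\cX$.

\textup{(ii)} Suppose that $j(E)$ has a pole of order prime to $\ell$. Then infinitely many quadratic twists of $E$ have trivial $\ell$-Selmer group, and infinitely many have an $\ell$-Selmer group of order $\ell$. The former have algebraic and analytic rank zero, and a finite Tate--Shafarevich group of order prime to $\ell$.
\end{corollary}

\begin{proof}
Part (i) follows from Theorem \ref{main} and Proposition \ref{selmer}. For (ii), let $v_0$ be the given pole. At the other bad places choose $\delta_v$ so that the twist is not split multiplicative; its Tamagawa number is then at most $4$. At $v_0$, two choices of $\delta_{v_0}$ give split and non-split multiplicative reduction, and both Tamagawa numbers are prime to $\ell$. These choices have the same value $\delta_{v_0}(-1)$ and opposite local root numbers, so both values of $w$ occur. If the Selmer group is trivial, then so are the rank and the $\ell$-primary part of the Tate--Shafarevich group. By Tate and Milne \cite{Milne}, finiteness of one primary part implies finiteness of the whole group and equality of the two ranks.
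\end{proof}

\begin{corollary}
Let $E$ be as in Corollary \ref{curves}, and suppose that all poles of $j(E)$ have order prime to $\ell$. Let $c\in\overline\F_\ell^\times$ with $qc\neq\pm1$. Then every family contains infinitely many $\chi$ for which the $L$-polynomial $L(E^\chi,T)\in\Z[T]$ does not vanish at $c$.
\end{corollary}

\begin{proof}
The geometric component groups of $E^\chi$ have order prime to $\ell$, so its Euler factors reduce to those of $E^\chi[\ell](-1)$. For $\nu=(qc)^{\deg}$ we get $L(E^\chi,c)=\det(1-\Fr\mid H^1(\overline X,j_*V_\chi))$. This is non-zero precisely when $\Sel(V_\chi)=0$.
\end{proof}

\begin{remark}
The proof gives neither a positive proportion of minimal twists nor a bound for the first one. The hypothesis on the Tamagawa numbers enters only through Proposition \ref{selmer}. The rank of $V$ enters through Lemma \ref{poly}: for a representation of rank at least four, the two substitutions in Lemma \ref{weyl} generate an infinite group. The method therefore does not reach abelian surfaces, or two elliptic curves at once.
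\end{remark}

\end{document}
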